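\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\st}{{\ast}}
\newcommand{\hst}{{\widehat{\ast}}}
\newcommand{\tst}{{\widetilde{\ast}}}

\begin{document}

\title[A short proof of the twin correspondence]{Minimal graphs, maximal graphs and a short proof of the twin correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's twin correspondence between two-dimensional minimal graphs in $\R^{n+2}$ with positive area-angle and maximal graphs in $\R^{n+2}_{n}$, together with all the relations between twins.

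The height functions of the twin are harmonic conjugates of the given ones. Once the base plane is rotated so that the metric is diagonal at a point, a two-line computation gives the whole metric of the twin. The rest follows from the elementary properties of the Hodge star. Both directions are proved at once, for $\mathcal{C}^{2}$ graphs, without isothermal coordinates or regularity theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Motivation and main results}

Our subject is the duality between minimal graphs in Euclidean space $\R^{n+2}$ and maximal graphs in the pseudo-Euclidean space $\R^{n+2}_{n}$ of signature $(+,+,-,\dots,-)$. Our purpose is to reduce its proof to one short computation.

In codimension one the duality is classical. A solution of the minimal surface equation has a conjugate function \cite{JS66}, and Calabi \cite{Cal70} observed that the graph of this function is maximal in $\R^{3}_{1}$. Another treatment is due to Al\'{i}as and Palmer \cite{AP01}. L\'{o}pez, L\'{o}pez and Souam \cite{LLS00} gave a parametric version, in which one Weierstrass form is multiplied by $\pm i$. Extensions to other three-dimensional spaces appear in \cite{AA09, DLM23, LM13}, and \cite{Lee11} surveys the early history.

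In higher codimension the graph of the conjugate functions may fail to be spacelike. Lee \cite{Lee13} found the right hypothesis, namely that the height map decreases area, or in his terminology has \emph{positive area-angle}. He proved that such minimal graphs correspond bijectively to maximal graphs of positive area-angle. He also showed that twins have the same Jacobians and conformal metrics, and that the product of their area elements is determined by the area-angle.

Lee's proof is the only one we know of for $n \geq 2$. It works with a general first fundamental form $E,F,G$ and has three computational stages. It expands the trace of the twin metric, uses the trace to find the determinant, and uses the determinant to compare the three coefficients of the two metrics. The converse is obtained by reversing the steps.

We prove the same theorem, in full, with these three stages replaced by the single identity
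\[
\widehat{ds}{}^{2}=\frac{1-\Vert \J \Vert^{2}}{\omega^{2}}\, ds^{2}.
\]
Here $ds^{2}$ and $\omega$ are the metric and area element of the given graph, $\Vert \J \Vert$ is the factor by which its height map multiplies areas, and $\widehat{ds}{}^{2}$ is the metric of the twin. The identity is pointwise and invariant under rotations of the base. We may therefore assume $F=0$, and then it takes two lines. The spacelike condition, the conformality and the relation between area elements can all be read off from it. The signature of the ambient space drops out of the computation, so the converse needs no separate argument.

The theorem and the construction of the twin are Lee's, and the tools used here are standard. The use of harmonic conjugates goes back to the codimension one theory cited above. Diagonalizing the metric at a point amounts to the singular value decomposition, a familiar device for graphs of higher codimension \cite{Wa03, TW26}; see Remark \ref{calib} for a closely related formula of Tsai and Wang. What we contribute is the shorter proof.

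Section \ref{prelim} fixes the notation and recalls why zero mean curvature means that the coordinate functions are harmonic. Section \ref{exist} contains the theorem and its proof. There we also note that the area-angle hypothesis is automatic for maximal graphs, and we recover the Bernstein--Calabi type theorems. Section \ref{conf} describes twins in conformal coordinates.

\section{Preliminaries} \label{prelim}

\subsection{Notations and assumptions}

Let $n \geq 1$, and let $\Omega \subset \R^{2}$ be a simply connected domain, oriented by $dx \wedge dy$. Height maps $u=(u_{1},\dots,u_{n}):\Omega \to \R^{n}$ are of class $\mathcal{C}^{2}$. The dot product and the norm in $\R^{n}$ are always Euclidean, and operations on vector-valued forms act componentwise.

\begin{definition}[\cite{Lee13}]
Put
\[
\Vert \J_{u} \Vert^{2}=\sum_{1 \leq i<j \leq n} \left( \frac{\partial (u_{i},u_{j})}{\partial (x,y)} \right)^{2},
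\]
so that $\Vert \J_{u} \Vert$ is the area of the parallelogram spanned by $u_{x}$ and $u_{y}$. The map $u$, or its graph, has \emph{positive area-angle} if $\Vert \J_{u} \Vert<1$ on $\Omega$. Its \emph{area-angle} is then the function $\Theta=\cos^{-1} \Vert \J_{u} \Vert$, with values in $\left(0,\frac{\pi}{2}\right]$.
\end{definition}

For $\epsilon \in \{1,-1\}$ we consider the ambient metric
\[
dx_{1}^{2}+dx_{2}^{2}+\epsilon \left( dx_{3}^{2}+\dots+dx_{n+2}^{2} \right).
\]
The sign $\epsilon=1$ gives $\R^{n+2}$, and $\epsilon=-1$ gives $\R^{n+2}_{n}$. The graph $\bPhi=(x,y,u)$ carries the induced form $ds^{2}=E\,dx^{2}+2F\,dx\,dy+G\,dy^{2}$, where
\[
E=1+\epsilon |u_{x}|^{2}, \qquad F=\epsilon\, u_{x} \cdot u_{y}, \qquad G=1+\epsilon |u_{y}|^{2}.
\]
The graph is \emph{spacelike} if $ds^{2}$ is positive definite, which always holds for $\epsilon=1$. We then write $\omega=\sqrt{EG-F^{2}}$. A spacelike graph with zero mean curvature is called \emph{minimal} if $\epsilon=1$, and \emph{maximal} if $\epsilon=-1$.

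\subsection{Minimal and maximal surface systems}

The Hodge star $\st$ of a spacelike graph rotates each cotangent plane through a right angle, as measured by $ds^{2}$. In coordinates,
\begin{equation} \label{star}
\st\, dh=\frac{F h_{x}-E h_{y}}{\omega}\,dx+\frac{G h_{x}-F h_{y}}{\omega}\,dy .
\end{equation}
It does not change when $ds^{2}$ is multiplied by a positive function. Being a rotation through a right angle, it satisfies
\begin{equation} \label{rot}
\st\st\alpha=-\alpha, \qquad \st\alpha \wedge \st\beta=\alpha \wedge \beta
\end{equation}
for all $1$-forms $\alpha$ and $\beta$. The Laplace--Beltrami operator $\Delta$ of $ds^{2}$ is given by $d\,\st\, dh=(\Delta h)\, \omega\, dx \wedge dy$.

The next fact is classical. We include its proof to show that it holds for both signs and for $\mathcal{C}^{2}$ maps.

\begin{prop} \label{harm}
For a spacelike graph $\bPhi=(x,y,u)$ the following are equivalent.\\
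(i) Its mean curvature vanishes.\\
(ii) It solves the system $G u_{xx}-2F u_{xy}+E u_{yy}=0$.\\
(iii) The $1$-form $\st\, d\bPhi=(\st\, dx,\ \st\, dy,\ \st\, du)$ is closed.
\end{prop}

\begin{proof}
Write $\gamma_{ij}$ for the metric, which is of class $\mathcal{C}^{1}$, and $\Gamma^{k}_{ij}$ for its Christoffel symbols. The tangential part of $\bPhi_{ij}$ is $\Gamma^{k}_{ij}\bPhi_{k}$. Hence
\[
\Delta \bPhi=\gamma^{ij}\left( \bPhi_{ij}-\Gamma^{k}_{ij}\bPhi_{k} \right)=\left( \gamma^{ij}\bPhi_{ij} \right)^{\perp}
\]
is the trace of the second fundamental form, and (i) is equivalent to (iii). The vector $\gamma^{ij}\bPhi_{ij}=\omega^{-2}(0,\,0,\,G u_{xx}-2F u_{xy}+E u_{yy})$ is vertical, so it is tangent to the graph only if it is zero. Thus (i) is equivalent to (ii).
\end{proof}

\section{Twin correspondence and its applications}

\subsection{Existence of twin correspondence} \label{exist}

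We state Lee's theorem \cite{Lee13} first in a brief form and then in the explicit form that we prove.

\begin{theorem}[\textbf{Twin correspondence, brief form}] \label{brief}
Modulo vertical translations, there is a bijection between minimal graphs over $\Omega$ in $\R^{n+2}$ with positive area-angle and maximal graphs over $\Omega$ in $\R^{n+2}_{n}$ with positive area-angle. It preserves the area-angle function.
\end{theorem}

In the explicit form, $ds^{2},E,F,G,\omega,\st$ belong to the graph of $f$ in $\R^{n+2}$. The same symbols with hats belong to the graph of $g$ in $\R^{n+2}_{n}$.

\begin{theorem}[\textbf{Twin correspondence, explicit form}] \label{twin}
(a) Let $f:\Omega \to \R^{n}$ have a minimal graph in $\R^{n+2}$ with positive area-angle $\Theta$. Then the equation $dg=\st\, df$ has a solution $g:\Omega \to \R^{n}$, unique up to a constant. The graph of $g$ is maximal in $\R^{n+2}_{n}$ and has area-angle $\Theta$.\\
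(b) Let $g:\Omega \to \R^{n}$ have a maximal graph in $\R^{n+2}_{n}$ with positive area-angle $\Theta$. Then the equation $df=-\hst\, dg$ has a solution $f:\Omega \to \R^{n}$, unique up to a constant. The graph of $f$ is minimal in $\R^{n+2}$ and has area-angle $\Theta$.\\
(c) In either case the pair $(f,g)$ has the following properties.\\
(c1) Both twin relations $dg=\st\, df$ and $df=-\hst\, dg$ hold, that is,
\[
(g_{x},g_{y})=\left( \frac{F f_{x}-E f_{y}}{\omega},\ \frac{G f_{x}-F f_{y}}{\omega} \right), \quad
(f_{x},f_{y})=\left( \frac{\widehat{E} g_{y}-\widehat{F} g_{x}}{\widehat{\omega}},\ \frac{\widehat{F} g_{y}-\widehat{G} g_{x}}{\widehat{\omega}} \right).
\]
(c2) $\dfrac{\partial (f_{i},f_{j})}{\partial (x,y)}=\dfrac{\partial (g_{i},g_{j})}{\partial (x,y)}$ for all $i,j \in \{1,\dots,n\}$.\\
(c3) $\omega\, \widehat{\omega}=\sin^{2}\Theta>0$.\\
(c4) $ds^{2}=\dfrac{\omega}{\widehat{\omega}}\, \widehat{ds}{}^{2}$.\\
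(d) The constructions in (a) and (b) are inverse to each other, up to vertical translations.
\end{theorem}

\begin{proof}
Let $(u,\epsilon)=(f,1)$ in case (a), and $(u,\epsilon)=(g,-1)$ in case (b). During the proof, unmarked symbols refer to the graph of $u$, for the sign $\epsilon$.

By Proposition \ref{harm}, the $\mathcal{C}^{1}$ form $\st\, du$ is closed. As $\Omega$ is simply connected, there is a $\mathcal{C}^{2}$ map $v:\Omega \to \R^{n}$, unique up to a constant, with
\begin{equation} \label{conj}
dv=\epsilon\, \st\, du .
\end{equation}
By \eqref{rot} we have $dv_{i} \wedge dv_{j}=du_{i} \wedge du_{j}$. This is (c2), and it shows that $v$ has area-angle $\Theta$. Symbols with a tilde will refer to the graph $\widetilde{\bPhi}=(x,y,v)$, for the opposite sign $-\epsilon$.

\medskip
\noindent\textbf{Claim A.} \emph{The two induced forms satisfy}
\begin{equation} \label{key}
\widetilde{ds}{}^{2}=\frac{1-\Vert \J_{u} \Vert^{2}}{\omega^{2}}\, ds^{2}.
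\end{equation}

Fix a point of $\Omega$. A rotation of the coordinates $(x,y)$ changes none of $ds^{2}$, $\widetilde{ds}{}^{2}$, $\st$, $\omega$, $\Vert \J_{u} \Vert$, so we may assume that $F=0$ at this point. There $u_{x} \perp u_{y}$, and hence
\[
\omega^{2}=EG, \qquad \Vert \J_{u} \Vert^{2}=|u_{x}|^{2}|u_{y}|^{2}=(E-1)(G-1).
\]
By \eqref{star}, equation \eqref{conj} reads $v_{x}=-\epsilon \sqrt{E/G}\; u_{y}$ and $v_{y}=\epsilon \sqrt{G/E}\; u_{x}$. So $\widetilde{F}=0$, and
\begin{align*}
\widetilde{E}&=1-\epsilon |v_{x}|^{2}=1-\frac{E}{G}\,(G-1)=\frac{1-(E-1)(G-1)}{EG}\, E, \\
\widetilde{G}&=1-\epsilon |v_{y}|^{2}=1-\frac{G}{E}\,(E-1)=\frac{1-(E-1)(G-1)}{EG}\, G.
\end{align*}
This proves the claim.

The factor in \eqref{key} equals $\sin^{2}\Theta/\omega^{2}>0$. Therefore $\widetilde{\bPhi}$ is spacelike and $\widetilde{\omega}=\sin^{2}\Theta/\omega$. This is (c3), and \eqref{key} now becomes (c4).

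\medskip
\noindent\textbf{Claim B.} \emph{The graph $\widetilde{\bPhi}$ has zero mean curvature, and}
\begin{equation} \label{back}
du=-\epsilon\, \tst\, dv .
\end{equation}

The two metrics are conformal, so $\tst=\st$. Applying $\st$ to \eqref{conj} gives \eqref{back}. Consequently
\[
\tst\, d\widetilde{\bPhi}=(\st\, dx,\ \st\, dy,\ -\epsilon\, du).
\]
The first two entries are closed by Proposition \ref{harm} for the graph of $u$, and the last is exact. Proposition \ref{harm} for the graph of $v$ now proves the claim.

\medskip
This establishes (a) and (b). For either sign, \eqref{conj} and \eqref{back} are the two relations in (c1). Finally, \eqref{back} is the defining equation \eqref{conj} with $(v,-\epsilon)$ in place of $(u,\epsilon)$. So the twin of $v$ is $u$ up to a constant, which is (d). Theorem \ref{brief} follows as well.
\end{proof}

\begin{remark} \label{hyp}
The normalization $F=0$ also explains the hypotheses.

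(a) For $\epsilon=-1$ it gives $E,G \leq 1$ and $\Vert \J_{u} \Vert^{2}=(1-E)(1-G)$. If the graph is spacelike, then $E,G>0$, so $\Vert \J_{u} \Vert<1$. Thus \emph{every} maximal graph has positive area-angle, and Theorem \ref{twin}(b) applies to all of them.

(b) In \cite{Lee13} the spacelike condition is written as $EG-F^{2}>0$. Under the positive area-angle hypothesis this agrees with our definition, since $E,G<0$ would force $(1-E)(1-G)>1$.

(c) Neither the construction of $v$ nor Claim A uses $\Vert \J_{u} \Vert<1$. So the conjugate of an arbitrary minimal graph is spacelike exactly where $\Vert \J_{f} \Vert<1$.
\end{remark}

\begin{remark} \label{calib}
To find calibrations, Tsai and Wang \cite{TW26} attach a closed form to a minimal graph of any dimension, and compute it by the singular value decomposition. For a two-dimensional graph with positive area-angle, their form can be written in our notation as $\widehat{\omega}\, dx \wedge dy+\sum_{k} dx_{k+2} \wedge dg_{k}$. In particular, the quantity $(1-\Vert \J_{f} \Vert^{2})/\omega$ occurs in their work as the coefficient of $dx \wedge dy$.
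\end{remark}

The following consequence is known: see \cite{Cal70, JX01, Lee13} for maximal graphs and \cite{HSV09} for minimal graphs. We record it because the two halves can be proved together.

\begin{corollary}[\textbf{Bernstein--Calabi type theorem}]
Every maximal graph over $\R^{2}$ in $\R^{n+2}_{n}$ is a plane. So is every minimal graph over $\R^{2}$ in $\R^{n+2}$ with positive area-angle.
\end{corollary}

\begin{proof}
By Theorem \ref{twin} and Remark \ref{hyp}(a), the given graph belongs to a twin pair $(f,g)$ over $\R^{2}$. Osserman \cite[Theorem 5.1]{Oss86} proved that for any minimal graph over $\R^{2}$ in $\R^{n+2}$, some invertible linear change of $(x,y)$ gives global isothermal coordinates. By (c4) these are isothermal for the graph of $g$ too, so $g$ is harmonic in them. Since the change is linear, $g_{x}$ and $g_{y}$ are also harmonic. They are bounded, because $\widehat{E},\widehat{G}>0$. By Liouville's theorem $g$ is affine, and then (c1) shows that $f$ is affine.
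\end{proof}

\subsection{Twin surfaces in conformal coordinates} \label{conf}

The description of twins by their Weierstrass data, given in \cite{Lee13} and for $n=1$ in \cite{LLS00}, needs no further computation.

\begin{corollary}
Let $\bPhi=(x,y,f)$ and $\widehat{\bPhi}=(x,y,g)$ be twins, and let $\xi=\xi_{1}+i\xi_{2}$ be a positively oriented local conformal coordinate for one of them. Then $\xi$ is conformal for the other, and each $f_{k}+ig_{k}$ is holomorphic in $\xi$. If $2\,\partial \bPhi/\partial \xi=(\phi_{1},\dots,\phi_{n+2})$, then
\[
2\,\frac{\partial \widehat{\bPhi}}{\partial \xi}=(\phi_{1},\ \phi_{2},\ -i\phi_{3},\ \dots,\ -i\phi_{n+2}).
\]
\end{corollary}

\begin{proof}
The first assertion is (c4). Since $\st\, d\xi_{1}=d\xi_{2}$, the relation $dg_{k}=\st\, df_{k}$ is the Cauchy--Riemann system for $f_{k}+ig_{k}$. Equivalently, $\partial g_{k}/\partial \xi=-i\, \partial f_{k}/\partial \xi$.
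\end{proof}

\begin{remark}
One could take this formula as the definition of the twin, as in \cite{LLS00}. That route requires the existence of isothermal coordinates, and it yields a harmonic, weakly conformal map. One must still show that its conformal factor is positive and compute it, which is the content of Claim A. The sign is a real issue for $n \geq 2$. For example, if $f=h(z)$ is holomorphic in $z=x+iy$, with values in $\mathbb{C}=\R^{2}$, then $g=-ih$ and the form induced on its graph is $(1-|h'|^{2})\,|dz|^{2}$.
\end{remark}

\end{document}
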